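\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathfrak M}
\newcommand{\ds}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title[Closability of Helson Moment Forms]
{Closability of Helson Moment Forms without Growth Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We characterize the closability in $\ell^2(\N)$ of the Helson form
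$\sum\alpha(mn)a_n\overline{b_m}$, where $\alpha(n)=\int_\R n^{-s}\,d\mu(s)$,
with no restriction on the growth of $\alpha$. The form is closable if and only
if either $\mu((-\infty,1/2])=0$ or all point evaluations of Dirichlet
polynomials are bounded in the form norm. The second alternative can be tested
at a single point, and in that case the form domain is a space of entire
functions. It cannot occur when $\sum_k k/\log(2+\alpha(4^k))=\infty$. This
condition is much weaker than the Carleman condition of Ma, Lu and Zu, and we
show that it is optimal. We also obtain a matching criterion of Krein type and
characterize the closable Hankel moment forms.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A positive measure $M$ on $\R$ with finite moments $m_j=\int x^j\,dM(x)$
determines the Hankel form
\[
 \sum_{j,k\ge0}m_{j+k}a_k\overline{b_j}
\]
on finitely supported sequences. Yafaev \cite{Y16,Y19} proved that this form is
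closable in $\ell^2$ when $M$ is concentrated on $(-1,1)$, and that the converse
holds under a quasi-analyticity assumption on the moments. Berg and Szwarc
\cite{BS20} showed that some assumption is needed: the form is also closable
when $M$ is indeterminate or has finite index of determinacy.

This paper concerns the multiplicative version of the problem. Throughout,
$\mu$ is a finite positive Borel measure on $\R$ with
\begin{equation}\label{eq:moments}
 \alpha(n)=\int_\R n^{-s}\,d\mu(s)<\infty,\qquad n\in\N,
\end{equation}
and $h_0$ is the Helson form
\[
 h_0[a,b]=\sum_{m,n\ge1}\alpha(mn)a_n\overline{b_m}
\]
on the space $c_{00}$ of finitely supported sequences in $\ell^2=\ell^2(\N)$.
Write $(\ds a)(s)=\sum_na_nn^{-s}$, and let $N_0$ be the operator
$a\mapsto\ds a$ from $c_{00}\subset\ell^2$ to $L^2(\mu)$, so that
$h_0[a,b]=\ip{N_0a}{N_0b}$.

The bounded forms of this kind were described by Perfekt and Pushnitski
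\cite[Section~5.1]{PP18}. Ma, Lu and Zu \cite[Theorem~1.1]{MLZ26} proved that
$h_0$ is closable if
\begin{equation}\label{eq:concentration}
 \mu((-\infty,1/2])=0,\qquad\text{or equivalently}\qquad\sqrt n\,\alpha(n)\to0,
\end{equation}
and that the converse holds under the Carleman condition
\begin{equation}\label{eq:carleman}
 \sum_{k\ge1}\alpha(4^k)^{-1/(2k)}=\infty.
\end{equation}
They also gave an example of a closable form that violates
\eqref{eq:concentration}; in it, $\log\alpha(n)$ is of order $\sqrt n$.

Our first theorem describes all closable forms $h_0$. Put
$\norm a_h^2=\norm a_{\ell^2}^2+h_0[a,a]$ and
\[
 \kappa(s)=\sup\bigl\{|(\ds a)(s)|^2:a\in c_{00},\ \norm a_h\le1\bigr\},
 \qquad s\in\C.
\]
This function depends only on the moments. For real $\sigma$,
\[
 \kappa(\sigma)=\sup_{N\ge1}\ip{(I+\mathcal H_N)^{-1}v_N}{v_N},\qquad
 \mathcal H_N=(\alpha(mn))_{m,n\le N},\quad v_N=(n^{-\sigma})_{n\le N}.
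\]

\begin{theorem}\label{thm:main}
For every $\mu$ satisfying \eqref{eq:moments}, the following are equivalent:
\begin{enumerate}
\item\label{i:closable} $h_0$ is closable and $\mu((-\infty,1/2])>0$;
\item\label{i:adjoint} some $f\in\Dom(N_0^*)$ does not vanish $\mu$-almost
everywhere on $(-\infty,1/2]$;
\item\label{i:point} $\kappa(\sigma)<\infty$ for some $\sigma\le1/2$ with
$\mu(\{\sigma\})=0$;
\item\label{i:entire} $\kappa$ is bounded on every compact subset of $\C$.
\end{enumerate}
Consequently, $h_0$ is closable if and only if either
$\sqrt n\,\alpha(n)\to0$ or $\kappa(\sigma)<\infty$ for all $\sigma\in\R$.
\end{theorem}

We say that $\mu$ is of \emph{entire type} when these conditions hold. The
Dirichlet series in the domain of the closed form then extend to entire
functions. In all other cases, the part of $h_0$ that comes from
$(-\infty,1/2]$ is exactly its singular part
(Proposition~\ref{prop:closure}).

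Theorem~\ref{thm:main} is modelled on the classical description of
indeterminate moment problems by bounded point evaluations
\cite[Chapter~2]{A65}, and closability follows from (\ref{i:entire}) as in
\cite{BS20}. The difficult step is (\ref{i:adjoint})$\Rightarrow$(\ref{i:entire}).
For algebraic polynomials one uses the quotient $(p(x)-p(z))/(x-z)$, but this
operation does not preserve Dirichlet polynomials. We work instead with real
exponential sums having as many real zeros as Descartes' rule allows.
Comparison arguments for such sums are familiar from the work of Borwein and
Erd\'elyi on M\"untz spaces \cite{BE95,BE97}.

Our second theorem finds the exact replacement for \eqref{eq:carleman}.

\begin{theorem}\label{thm:growth}
\begin{enumerate}
\item\label{i:growth} Suppose that
\begin{equation}\label{eq:sharp}
 \sum_{k\ge1}\frac{k}{\log(2+\alpha(4^k))}=\infty.
\end{equation}
Then $h_0$ is closable if and only if \eqref{eq:concentration} holds.
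\item\label{i:optimal} Let $1\le A_1\le A_2\le\cdots$ and
$\sum_kk/\log(2+A_{4^k})<\infty$. Then there is a measure $\mu\ne0$ on
$(-\infty,0]$ such that $\alpha(n)\le A_n$ for all $n$ and $h_0$ is closable.
\end{enumerate}
\end{theorem}

The inequality $e^{-y}\le1/y$, with $y=\log(2+\alpha(4^k))/(2k)$, shows that
\eqref{eq:carleman} implies \eqref{eq:sharp}. Condition \eqref{eq:carleman}
already fails if $\log\alpha(n)\asymp(\log n)^{1+\varepsilon}$, whereas
\eqref{eq:sharp} allows
\[
 \log\alpha(n)\le C(\log n)^2\log\log n .
\]
By part (\ref{i:optimal}), the last factor cannot be replaced by
$(\log\log n)^{1+\varepsilon}$. The proof of part (\ref{i:growth}) rests on a
Phragm\'en--Lindel\"of estimate in a quadrant. It uses all the integers $n$,
where the first step in \cite{MLZ26} uses only the powers of $2$.

Our third theorem is an analogue of Krein's condition for indeterminacy.

\begin{theorem}\label{thm:krein}
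Let $w$ be the density of the absolutely continuous part of $\mu$. If
\begin{equation}\label{eq:krein}
 \int_R^\infty\frac{\log w(-x)}{x^3}\,dx>-\infty
\end{equation}
for some $R>0$, then $\mu$ is of entire type, and so $h_0$ is closable. If on
$(-\infty,-R]$ the measure $\mu$ is absolutely continuous with a positive
log-concave density, then \eqref{eq:krein} is also necessary for closability.
\end{theorem}

For example, the form of $e^{-|s|^p}\,ds$, $p>1$, is closable exactly when
$p<2$.

Section~\ref{sec:criterion} contains the proof of Theorem~\ref{thm:main} and a
description of the closure. Theorems~\ref{thm:growth} and~\ref{thm:krein} are
proved in Section~\ref{sec:growth}. Appendix~\ref{app:hankel} gives the
corresponding characterization for Hankel forms, a converse to the results of
Berg and Szwarc.

\section{Closability and bounded point evaluations}\label{sec:criterion}

\subsection{Preliminaries}
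The form $h_0$ is closable if and only if $N_0$ is, that is, if and only if
$\Dom(N_0^*)$ is dense in $L^2(\mu)$. By the definition of the adjoint,
$\Dom(N_0^*)$ consists of those $f\in L^2(\mu)$ for which the sequence
\[
 (N_0^*f)_n=\int_\R f(s)n^{-s}\,d\mu(s)
\]
lies in $\ell^2$; see \cite[Section~2.1]{MLZ26}.

It is convenient to use the variable $x=-s$. Let $\M$ be the set of real
measures $\nu$ on $\R$ whose support is bounded below and for which
$\int e^{tx}\,d|\nu|<\infty$ for all $t\ge0$. For $\nu\in\M$ and $a\in c_{00}$,
put
\begin{gather*}
 \hat\nu(t)=\int e^{tx}\,d\nu(x),\qquad P_a(z)=\sum_na_nn^z=(\ds a)(-z),\\
 \norm a_\nu=\int|P_a|\,d|\nu|+\sum_n|a_n|\,|\hat\nu(\log n)|.
\end{gather*}
We write $\norm a$ for the $\ell^2$ norm and $\norm\nu$ for the total variation.
The function $\hat\nu$ is entire. By the Paley--Wiener theorem, it has
exponential type if and only if $\nu$ has compact support.

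For real $f\in L^2(\mu)$, let $\nu_f\in\M$ be the image of
$\mathbf1_{(-\infty,1]}f\,d\mu$ under $s\mapsto-s$. It is supported in
$[-1,\infty)$, and
\begin{equation}\label{eq:nu-f}
 \hat\nu_f(\log n)=\int_\R f(s)n^{-s}\,d\mu(s)+O(1/n).
\end{equation}

We first record a sampling estimate. The use of a Gaussian multiplier is
standard; compare \cite{SS07}.

\begin{lemma}\label{lem:sampling}
There are absolute constants $C,t_0$ such that, for every entire function $G$,
every $t\ge t_0$ and $x=e^t$,
\[
 |G(t)|\le C\sum_{|n-x|\le x/2}\frac{|G(\log n)|}{1+|n-x|}
 +Ce^{-x/4}\max_{|\zeta-t|\le1}|G(\zeta)|.
\]
\end{lemma}
\begin{proof}
We may assume that $x\notin\N$. Put $k=x/4$ and integrate
\[
 \frac{G(\log z)\,e^{-(z-x)^2/k}}{(z-x)\sin\pi z}
\]
around the rectangle whose horizontal sides lie on $\im z=\pm k$ and whose
vertical sides pass through half-integers at distance between $k$ and $k+1$ from
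$x$. For large $x$ the rectangle lies in the disc $|z-x|\le x/2$, where
$|\log z-t|\le1$. At a boundary point $z=x+d+iy$,
\[
 \bigl|e^{-(z-x)^2/k}/\sin\pi z\bigr|\le Ce^{(y^2-d^2)/k-\pi|y|}\le Ce^{-k}.
\]
Now apply the residue theorem and multiply by $\sin\pi x$.
\end{proof}

The next lemma is proved by the Cauchy transform argument of
\cite[proof of Theorem~1.1]{MLZ26}.

\begin{lemma}\label{lem:compact}
Let $\nu\in\M$ have compact support, and put $b_n=\hat\nu(\log n)$. If
$\sum_n|b_n|n^{-1-\sigma}<\infty$ for every $\sigma>c$, then
$|\nu|((c,\infty))=0$. If $(b_n)\in\ell^2$, then $|\nu|([-1/2,\infty))=0$.
\end{lemma}
\begin{proof}
Since $\hat\nu$ has exponential type, Lemma~\ref{lem:sampling} gives, for
$\sigma>c$,
\[
 \int_0^\infty|\hat\nu(t)|e^{-\sigma t}\,dt
 \le C_\sigma+C_\sigma\sum_n|b_n|n^{-1-\sigma}\log(n+1)<\infty.
\]
Hence $\int_0^\infty\hat\nu(t)e^{-tz}\,dt$ is holomorphic for $\re z>c$. It
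equals $\int(z-x)^{-1}d\nu(x)$ for large $\re z$, and therefore at all nonreal
points of this half-plane. The Stieltjes inversion formula gives the first
assertion. If $(b_n)\in\ell^2$, we may take $c=-1/2$. Then
$\sqrt n\,b_n\to\nu(\{-1/2\})$ by dominated convergence, and this limit must be
zero.
\end{proof}

\subsection{Exponential sums with the maximal number of zeros}
Consider a real exponential sum
\[
 Q(x)=\sum_{j=0}^mc_je^{\lambda_jx},\qquad c_j\ne0,\quad\lambda_0<\dots<\lambda_m.
\]
Its zeros will always mean its real zeros, counted with multiplicity. By
Descartes' rule of signs, their number is at most the number of sign changes of
$(c_j)$. We call $Q$ \emph{full} if it has $m$ zeros. The coefficients of a full
sum alternate in sign.

\begin{lemma}\label{lem:full}
Let $Q$ be full.
\begin{enumerate}
\item\label{i:rolle} If $\lambda<\lambda_0$, then $Q'-\lambda Q$ is full. If
$m\ge1$, then $Q'-\lambda_0Q$ is full, and its zeros lie in the convex hull of
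the zeros of $Q$.
\item\label{i:laguerre} $QQ''\le(Q')^2$ on $\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (\ref{i:rolle}), apply Rolle's theorem to $e^{-\lambda x}Q(x)$, which tends
to zero at $-\infty$ when $\lambda<\lambda_0$.

For (\ref{i:laguerre}), we may assume that $Q$ has $r\ge1$ distinct zeros. For
every real $c$, the nonzero sum $Q'-cQ$ has $m-r$ zeros at these points, so
$Q'/Q=c$ has at most $r$ solutions. The function $Q'/Q$ tends to $+\infty$ just
to the right of each zero of $Q$ and to $-\infty$ just to the left. Thus it takes
every value in each of the $r-1$ bounded gaps. Suppose that $(Q'/Q)'(x)>0$. Then
the value $(Q'/Q)(x)$ is taken at least three times in the gap containing $x$ if
this gap is bounded, and at least twice if it is unbounded. In both cases there
are $r+1$ solutions, a contradiction.
\end{proof}

The following lemma converts real estimates into complex ones. Put
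\[
 S=\{re^{i\theta}:r\ge0,\ |\theta|\le\pi/6\}.
\]

\begin{lemma}\label{lem:sector}
There is an absolute constant $C$ such that every full sum $Q$ which is positive
on $(-\infty,0]$ satisfies
\begin{equation}\label{eq:sector}
 |Q(-1-w)|\le CQ(-1)\left(\frac{eQ(-1)}{Q(0)}\right)^{\re w},\qquad w\in S.
\end{equation}
\end{lemma}
\begin{proof}
We first reduce to sums with a single multiple zero, in the spirit of the degree
principle for real-rooted polynomials \cite{R12}. Fix a finite set $E\subset\R$.
Let $\mathcal C$ be the set of full sums with exponents in $E$ that are positive
on $(-\infty,0]$ and take two prescribed positive values at $0$ and $-1$. We
claim that $\mathcal C$ is compact.

Suppose that full sums $Q_i$, all with the same $m+1$ exponents, converge
coefficientwise to $Q\ne0$. Let $p$ of these exponents exceed the largest
exponent of $Q$, and let $q$ of them lie below the smallest. Apply to $Q_i$ the
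product of the operators $d/dx-\lambda$ over the former $p$ exponents. The
resulting sums have bounded coefficients and top coefficients bounded away from
zero, so for large $i$ they have no zeros on a fixed half-line $[X,\infty)$. By
Rolle's theorem, $Q_i$ has at most $p$ zeros there. Similarly, if $X$ is large,
it has at most $q$ zeros in $(-\infty,-X]$. By Hurwitz's theorem, $Q$ has at
least $m-p-q$ zeros, and so it is full. If the $Q_i$ are positive on
$(-\infty,0]$, they are log-concave there by Lemma~\ref{lem:full}. Thus $Q\ge0$
and $Q(x)^2\ge Q(x-\varepsilon)Q(x+\varepsilon)$ for $x<0$ and small
$\varepsilon$. The zeros of $Q$ are isolated, so $Q>0$ on $(-\infty,0)$. It
follows that $\mathcal C$ is closed. It is also bounded, since otherwise
normalizing the coefficients would give a nonzero limit vanishing at $-1$.

The right side of \eqref{eq:sector} is constant on $\mathcal C$, and the left
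side is convex in $Q$. We may therefore assume that $Q\in\mathcal C$ is an
extreme point of the convex hull of $\mathcal C$. Let $Q$ have $m+1$ terms and
distinct zeros $y_1,\dots,y_r>0$ of multiplicities $m_1,\dots,m_r$. Suppose that
$r\ge2$. Then there is a sum $V\ne0$, with exponents among those of $Q$, which
vanishes at $0$ and $-1$ and to order at least $m_l-1$ at each $y_l$, because
these are $m-r+2\le m$ linear conditions. For small $\varepsilon$, the functions
$(Q\pm\varepsilon V)/(x-y_l)^{m_l-1}$ change sign near $y_l$. Hence
$Q\pm\varepsilon V$ have $m$ positive zeros and belong to $\mathcal C$, which is
impossible. Thus $r\le1$.

The case $m=0$ is immediate. Let $Q$ have a zero $y>0$ of multiplicity $m\ge1$,
and put $u_0=y+1$. The inequality \eqref{eq:sector} is unchanged when $Q$ is
multiplied by $ce^{\gamma x}$, $c>0$. We may thus assume that all $\lambda_j>0$,
that $\sum_j1/\lambda_j=u_0$, and that $\varphi(u)=Q(y-u)$ is a probability
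density on $(0,\infty)$. Up to a constant, only one combination of the functions
$e^{-\lambda_ju}$ has a zero of order $m$ at $0$. So $\varphi$ is the convolution
of the densities $\lambda_je^{-\lambda_ju}$. It has mean $u_0$ and variance
$v^2=\sum_j\lambda_j^{-2}$, and it is log-concave.

We use two known facts about such densities; compare \cite{F97}. Put
$J=\int_0^\infty\varphi\log\varphi$. The Gaussian maximizes entropy for a given
variance, so Jensen's inequality gives
\[
 -\tfrac12\log(2\pi ev^2)\le J\le\log\varphi(u_0).
\]
Integrating $\log\varphi(y)\le\log\varphi(u)+(y-u)\varphi'(u)/\varphi(u)$
against $\varphi$ gives $\log\varphi(y)\le J+1$. Therefore
$Q(-1)\ge(2\pi e)^{-1/2}v^{-1}$ and $eQ(-1)\ge Q(0)$, and it remains to prove
that $|\varphi(u_0+w)|\le C/v$ on $S$.

Let $\Gamma$ consist of the rays $\arg\zeta=\pm2\pi/3$. For $w\in S$ we have
$|e^{\zeta w}|\le1$ on $\Gamma$ and to the left of it. By the residue theorem,
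\[
 \varphi(u_0+w)=\frac1{2\pi i}\int_\Gamma e^{\zeta w}
 \prod_{j=0}^m\frac{e^{\zeta/\lambda_j}}{1+\zeta/\lambda_j}\,d\zeta.
\]
The $j$th factor has modulus $e^{-g(r_j)/2}$, where $r_j=|\zeta|/\lambda_j$ and
$g(r)=r+\log(1-r+r^2)$. Since $g'(r)=(r+r^2)/(1-r+r^2)\ge\min(r,1)$ and
$r_j\le v|\zeta|$, we have $g(r_j)\ge r_j^2/(2+2v|\zeta|)$. Consequently,
\[
 |\varphi(u_0+w)|\le\frac1\pi\int_0^\infty
 \exp\left(-\frac{v^2r^2}{4(1+vr)}\right)dr=\frac Cv.\qedhere
\]
\end{proof}

\subsection{Elementary measures}
Let $\nu=\sum_{j=0}^m\nu_j\delta_{x_j}$ have nonzero real masses $\nu_j$ at the
\emph{nodes} $x_0<\dots<x_m$. We call $\nu$ \emph{elementary} if $\hat\nu$ has
$m$ distinct zeros in $[0,\infty)$. Then $\hat\nu$ is full and has no negative
zeros. By Descartes' rule, any $m+1$ nodes and any $m$ points of $[0,\infty)$,
prescribed as zeros, determine an elementary measure up to a constant factor.

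The first lemma uses the decomposition of a vector into elementary vectors of
the same signs \cite{R69}. It also uses Richter's theorem
\cite[Theorem~1.24]{S17}: given a positive measure on a measurable space and
finitely many integrable functions, there is a finitely supported positive
measure on that space giving the same integrals.

\begin{lemma}\label{lem:selection}
Let $\nu\in\M$, let $\phi$ and $V\ge0$ be real continuous $|\nu|$-integrable
functions, and let $(\gamma_n)\in c_{00}$ be nonnegative. Put
\[
 p(\eta)=\int V\,d|\eta|+\sum_n\gamma_n|\hat\eta(\log n)|.
\]
If $\int\phi\,d\nu\ge1$, there is an elementary measure $\eta$ with
$\supp\eta\subset\supp\nu$, $\int\phi\,d\eta=1$ and $p(\eta)\le p(\nu)$.
\end{lemma}
\begin{proof}
Let $\gamma_n=0$ for $n>N$. Apply Richter's theorem to the positive and negative
parts of $\nu$, on disjoint carriers in $\supp\nu$, with the functions $\phi$,
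$V$ and $n^x$, $n\le N$. This allows us to assume that $X=\supp\nu$ is finite.

Let $\mathcal K$ be the set of measures $\eta$ on $X$ for which each of the
numbers $\eta(\{x\})$, $x\in X$, and $\hat\eta(\log n)$, $n\le N$, is zero or
has the same sign as the corresponding number for $\nu$. This is a pointed
polyhedral cone, and $p$ is additive on it. Write $\nu$ as a sum of elements of
extreme rays. One summand $\eta$ satisfies $\int\phi\,d\eta>0$ and
$p(\eta)\le p(\nu)\int\phi\,d\eta$; normalize it. Suppose that $\eta$ has $m+1$
atoms and that $\hat\eta$ vanishes at fewer than $m$ of the points $\log n$,
$n\le N$. Then some measure $\xi$ on $\supp\eta$, not proportional to $\eta$, has
a transform vanishing at those points. For small $\varepsilon$ we get
$\eta\pm\varepsilon\xi\in\mathcal K$, contrary to extremality.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $\nu$ and $\nu'$ be elementary measures whose transforms have the same
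zeros. Suppose that their nodes satisfy $x_j'<x_j$ for $j<k$ and $x_j'=x_j$ for
$j\ge k$. Let $\tau<0$ and $\rho=|\widehat{\nu'}(\tau)/\hat\nu(\tau)|$. Then
\[
 |\widehat{\nu'}(t)|\le\rho|\hat\nu(t)|\quad(t\ge\tau),\qquad
 |\nu_j'|\le\rho|\nu_j|\quad(j\ge k).
\]
\end{lemma}
\begin{proof}
We move $x_0,\dots,x_{k-1}$ in turn. It thus suffices to treat the case where one
node $x_l$ moves to the left without reaching another node, and to prove the
second inequality for $j>l$.

The quotient $r=\widehat{\nu'}/\hat\nu$ extends to a continuous function without
zeros on $\R$, and we may assume that $r>0$. Fix $t\in\R$ and put $c=r(t)$. The
nonzero sum $\widehat{\nu'}-c\hat\nu$ has at most $m+2$ terms and at least $m+1$
zeros, so it is full. It has no further zeros, whence $r$ is injective and
therefore monotone. Moreover, the masses of $\nu'-c\nu$ alternate. The mass at
$x_l$ is $-c\nu_l$, so $\nu_j'-c\nu_j$ has the sign of $-\nu_j$ for $j>l$. That
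is,
\[
 \nu_j'/\nu_j<r(t),\qquad j>l,\quad t\in\R.
\]
If $l<m$, these quotients all have the sign of $\nu_m'/\nu_m=r(+\infty)$, so they
are positive, and $r(+\infty)<r(t)$. If $l=m$, then $r(+\infty)=0$. In both cases
$r$ decreases, and the assertions follow.
\end{proof}

\begin{lemma}\label{lem:one-sided}
Let $\nu$ be elementary with smallest node $x_0$. Let $\tau<0$ and
$\beta=e^{\tau(x_0-1)}/|\hat\nu(\tau)|$. Then, with an absolute constant $C$,
\[
 |P_a(x_0-1-w)|\le C\beta\,(e\beta\norm\nu)^{\re w}\,\norm a_\nu,
 \qquad a\in c_{00},\quad w\in S.
\]
\end{lemma}
\begin{proof}
By homogeneity, assume that $\nu_0=1$, so that $\norm\nu\ge1$. Let $T$ be the set
of the $m$ zeros of $\hat\nu$. Let $\ell_1,\dots,\ell_m$ be the sums with
exponents in $T$ such that $\ell_j(x_i)=\delta_{ij}$ for $1\le i,j\le m$, and put
$r_t(z)=e^{tz}-\sum_j\ell_j(z)e^{tx_j}$. Then
\begin{equation}\label{eq:lagrange}
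 P_a(z)=\sum_{j=1}^m\ell_j(z)P_a(x_j)+\sum_na_nr_{\log n}(z).
\end{equation}
We have $r_t=0$ for $t\in T$. Counting the zeros at $x_1,\dots,x_m$ shows that
the $\ell_j$ and the $r_t$ with $t\notin T$ are full and have no zeros in
$(-\infty,x_0]$.

For real $z\le x_0$, the measure $\nu^z=\delta_z-\sum_j\ell_j(z)\delta_{x_j}$ has
transform $t\mapsto r_t(z)$, which vanishes on $T$. So $\nu^z$ is elementary, and
$\nu^{x_0}=\nu$. In particular,
\begin{equation}\label{eq:values}
 \ell_j(x_0)=-\nu_j,\qquad r_t(x_0)=\hat\nu(t).
\end{equation}
The function $t\mapsto e^{-tz}r_t(z)$ tends to $1$ at $-\infty$. It is constant
if $m=0$, and otherwise it is monotone up to its first zero, by
Lemma~\ref{lem:full}(\ref{i:rolle}). Hence $|r_\tau(z)|\le e^{\tau z}$.

Let $Q$ be one of the sums $\ell_j$ or $r_t$, $t\ge0$.
Lemma~\ref{lem:comparison}, applied to $\nu$ and $\nu^{x_0-1}$, now gives
$|Q(x_0-1)|\le\beta|Q(x_0)|$. By Lemma~\ref{lem:sector},
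\[
 |Q(x_0-1-w)|\le C\beta(e\beta)^{\re w}|Q(x_0)|.
\]
Insert this in \eqref{eq:lagrange} and use \eqref{eq:values}.
\end{proof}

Call a sequence $(\eta_i)$ in $\M$ \emph{bounded} if the supports have a common
lower bound and $\sup_i\int e^{tx}\,d|\eta_i|<\infty$ for every $t\ge0$. We write
$\eta_i\to\eta$ if the sequence is bounded and converges weakly to $\eta$. In that
case $\eta\in\M$ and $\hat\eta_i\to\hat\eta$ locally uniformly in $\C$. Every
bounded sequence has a convergent subsequence.

\begin{lemma}\label{lem:limits}
Let $\eta_i\to\eta$, where the $\eta_i$ are elementary and $\eta$ has unbounded
support.
\begin{enumerate}
\item\label{i:finite} For each $R>0$, the number of nodes of $\eta_i$ in
$(-\infty,R]$ is bounded in $i$.
\item\label{i:decay} For each $c>0$, we have
$\liminf_{t\to+\infty}e^{ct}|\hat\eta(t)|=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Translates of elementary measures are elementary, so we may assume that all nodes
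are positive.

(\ref{i:finite}) Let $\nu$ be elementary, with positive nodes $x_0<\dots<x_m$ and
$\nu_0>0$. Newton's interpolation formula for $x\mapsto(x-z)^{-1}$ gives
\[
 \Phi(z):=\int\frac{d\nu(x)}{x-z}=\sum_{k=0}^m\frac{c_k}{\prod_{j\le k}(x_j-z)},
 \qquad c_k=\int\prod_{j<k}(x_j-x)\,d\nu(x).
\]
Here $c_k$ is the value at $0$ of $\prod_{j<k}(x_j-d/dt)\hat\nu$. This sum has no
negative zeros, by Lemma~\ref{lem:full}(\ref{i:rolle}), and its lowest coefficient
$\nu_k\prod_{j<k}(x_j-x_k)$ is positive. Hence $c_k\ge0$.

Let $Z$ be the number of nodes in $(0,R]$, and let $\Psi$ be the sum of the terms
of $\Phi$ with $k<Z$. Compare each term with its value at $z=-1$, and use
$\Phi(-1)\le\norm\nu$. This gives
\begin{align*}
 |\Psi(z)|&\le\norm\nu,&&|z|>2R+1,\\
 |\Phi(z)-\Psi(z)|&\le2^{-Z}\norm\nu,&&z\in(-\infty,-2R-2).
\end{align*}
Apply this to $\nu=\pm\eta_i$, and suppose that $Z\to\infty$ along a subsequence.
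By Montel's theorem, the Cauchy transform of $\eta$ then continues
holomorphically to $|z|>2R+1$. By Stieltjes inversion $\eta$ has compact support,
a contradiction.

(\ref{i:decay}) Suppose that the assertion fails. After a further translation and
a change of sign, $G=\hat\eta$ satisfies $G(t)\ge e^t$ on some half-line
$[t_1,\infty)$. By Lemma~\ref{lem:full}, all derivatives of $\hat\eta_i$ are
full, and so in the limit
\begin{equation}\label{eq:derivatives}
 G^{(k)}G^{(k+2)}\le(G^{(k+1)})^2,\qquad k\ge0.
\end{equation}
If $G^{(k)}\ge e^t$ on $[t_1,\infty)$, then $G^{(k+1)}/G^{(k)}$ is nonincreasing
there, and so it cannot fall below $1$. By induction, $G^{(k)}\ge e^t$ on
$[t_1,\infty)$ for all $k$. By \eqref{eq:derivatives}, the positive sequence
$G^{(k)}(t_1)$ grows at most geometrically. Thus $G$ has exponential type and
$\eta$ has compact support, again a contradiction.
\end{proof}

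\subsection{The closability criterion}
Lemma~\ref{lem:one-sided} controls $P_a$ only to the left of all the nodes. To
reach an arbitrary compact set, we shall move finitely many nodes into the region
where the $\ell^2$ norm controls $P_a$ and then discard them.

\begin{proposition}\label{prop:key}
Let $\nu\in\M$ have unbounded support contained in $[-1,\infty)$, and suppose that
$(\hat\nu(\log n))_{n\ge1}\in\ell^2$. Then for every compact set $K\subset\C$,
\[
 \max_K|P_a|\le C_{K,\nu}\Bigl(\norm a+\int|P_a|\,d|\nu|\Bigr),\qquad a\in c_{00}.
\]
\end{proposition}
\begin{proof}
Suppose that this fails. Then there are $a^i\in c_{00}$ with
$\norm{a^i}+\norm{a^i}_\nu\le1$ such that $P_i=P_{a^i}$ satisfy
$\max_K|P_i|\to\infty$. Choose $R>0$ with $K\subset R-1-S$. Below we pass to
subsequences freely, and constants do not depend on $i$.

\emph{Step 1: passage to elementary measures.}
Choose $\phi\in C_c((2,\infty))$ with $\int\phi\,d\nu=1$. Choose
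$\varepsilon_l>0$ so small that $V_0(x)=\sum_{l\ge0}\varepsilon_le^{lx}$ is
continuous and $|\nu|$-integrable. Apply Lemma~\ref{lem:selection} with
\[
 V=V_0+|P_i|,\qquad\gamma_n=|a_n^i|+n^{-2}\mathbf1_{\{n\le i\}}.
\]
We obtain a bounded sequence of elementary measures $\eta_i$ on $[-1,\infty)$
with
\[
 \int\phi\,d\eta_i=1,\qquad\norm{a^i}_{\eta_i}\le C,\qquad
 |\hat\eta_i(\log n)|\le Cn^2\quad(n\le i).
\]
We may assume that $\eta_i\to\eta$. Then $\eta$ does not vanish on $(2,\infty)$,
while $\hat\eta(\log n)=O(n^2)$. By Lemma~\ref{lem:compact}, $\eta$ has unbounded
support.

\emph{Step 2: removal of the nodes to the left of $R$.}
By Lemma~\ref{lem:limits}(\ref{i:finite}), we may assume that each $\eta_i$ has
exactly $k$ nodes in $[-1,R)$. Replace them by $-k-1,\dots,-2$, keeping the other
nodes and the zeros of the transform. Write the resulting elementary measure as
$\xi_i+\theta_i$, where $\xi_i$ is supported on the new nodes and $\theta_i$ on
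$[R,\infty)$. Fix $\tau<0$ with $\hat\eta(\tau)\ne0$, and normalize so that
\begin{equation}\label{eq:normalization}
 \norm{\xi_i}+\frac{|\hat\xi_i(\tau)+\hat\theta_i(\tau)|}{|\hat\eta_i(\tau)|}=1.
\end{equation}
Lemma~\ref{lem:comparison} gives
\begin{equation}\label{eq:domination}
 |\theta_i|\le|\eta_i|,\qquad
 |\hat\xi_i(t)+\hat\theta_i(t)|\le|\hat\eta_i(t)|\quad(t\ge0).
\end{equation}
Since $|\hat\xi_i(\log n)|\le n^{-2}$, it follows that
$\norm{a^i}_{\theta_i}\le C$.

We may assume that $\xi_i\to\xi$ and $\theta_i\to\theta$. We claim that
$\theta\ne0$. Otherwise \eqref{eq:normalization} forces $\xi\ne0$, and
\eqref{eq:domination} gives
\[
 |\hat\eta(t)|\ge|\hat\xi(t)|\ge ce^{-(k+1)t}
\]
for large $t$, with $c>0$. This contradicts
Lemma~\ref{lem:limits}(\ref{i:decay}).

\emph{Step 3: the estimate on $K$.}
Choose $\tau'<0$ with $\hat\theta(\tau')\ne0$. For large $i$, apply
Lemma~\ref{lem:selection} to $\theta_i$ with
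$\phi(x)=2e^{\tau'x}/\hat\theta(\tau')$, $V=1+|P_i|$ and $\gamma_n=|a_n^i|$. We
obtain elementary measures $\omega_i$ on $[R,\infty)$ with
\[
 |\hat\omega_i(\tau')|=\tfrac12|\hat\theta(\tau')|,\qquad
 \norm{\omega_i}+\norm{a^i}_{\omega_i}\le C.
\]
Let $y_i\ge R$ be the smallest node of $\omega_i$. Since
$|\hat\omega_i(\tau')|\le\norm{\omega_i}e^{\tau'y_i}$, the $y_i$ are bounded.
Thus, for $z\in K$, the points $w=y_i-1-z$ lie in a fixed bounded subset of $S$.
Lemma~\ref{lem:one-sided} now gives $\max_K|P_i|\le C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (\ref{i:closable})$\Rightarrow$(\ref{i:adjoint}) follows from the
density of $\Dom(N_0^*)$, and (\ref{i:entire})$\Rightarrow$(\ref{i:point}) is
trivial.

(\ref{i:adjoint})$\Rightarrow$(\ref{i:entire}): Taking the real or imaginary
part, we may assume that $f$ is real. By \eqref{eq:nu-f} and
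Lemma~\ref{lem:compact}, $\nu_f$ has unbounded support. Since
$\int|P_a|\,d|\nu_f|\le\norm f_{L^2(\mu)}\norm a_h$, Proposition~\ref{prop:key}
gives (\ref{i:entire}).

(\ref{i:point})$\Rightarrow$(\ref{i:entire}): Evaluation at $\sigma$ is a bounded
functional on the graph of $N_0$. Representing it by an element of
$\ell^2\oplus L^2(\mu)$ and taking real parts, we find real $b\in\ell^2$ and
$f\in L^2(\mu)$ with
\[
 n^{-\sigma}=b_n+\int_\R f(s)n^{-s}\,d\mu(s),\qquad n\ge1.
\]
The measure $\nu=\nu_f-\delta_{-\sigma}$ satisfies $(\hat\nu(\log n))\in\ell^2$
and has an atom at $-\sigma\ge-1/2$. By Lemma~\ref{lem:compact}, its support is
unbounded. Also
\[
 \int|P_a|\,d|\nu|\le\bigl(\norm f_{L^2(\mu)}+\kappa(\sigma)^{1/2}\bigr)\norm a_h,
\]
so Proposition~\ref{prop:key} gives (\ref{i:entire}). This argument also shows
that $\supp\mu$ is unbounded below.

(\ref{i:entire})$\Rightarrow$(\ref{i:closable}): Since (\ref{i:point}) holds, the
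last observation gives $\mu((-\infty,1/2])>0$. Let $a^j\in c_{00}$ satisfy
$a^j\to0$ in $\ell^2$ and $N_0a^j\to g$ in $L^2(\mu)$. By (\ref{i:entire}), the
polynomials $\ds a^j$ converge locally uniformly to an entire function. This
function vanishes on $(1/2,\infty)$, hence everywhere, and so $g=0$.

The last assertion of the theorem follows, because \eqref{eq:concentration}
implies closability \cite[Theorem~1.1]{MLZ26}.
\end{proof}

\subsection{The closure and the regular part}
Simon \cite{S78} showed that every densely defined positive form has a largest
closable minorant, called its regular part. Let $\mu_+$ be the restriction of
$\mu$ to $(1/2,\infty)$. Let $N_+$ and $h_+$ be the operator and the form on
$c_{00}$ that correspond to $\mu_+$.

\begin{proposition}\label{prop:closure}
\begin{enumerate}
\item Let $\mu$ be of entire type, and let $h$ be the closure of $h_0$. For every
$a\in\Dom(h)$, the series $\ds a$ continues to an entire function, which equals
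$\overline{N_0}a$ $\mu$-almost everywhere.
\item Let $\mu$ not be of entire type. Then the closure of the graph of $N_0$
consists of all $(a,g)\in\ell^2\times L^2(\mu)$ such that $g=\ds a$
$\mu_+$-almost everywhere, and the regular part of $h_0$ is $h_+$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first part follows from Theorem~\ref{thm:main}(\ref{i:entire}) by
approximating $a$ in the form norm.

In the second case, Theorem~\ref{thm:main} gives
$\Dom(N_0^*)=\Dom(N_+^*)\subset L^2(\mu_+)$. A pair $(a,g)$ lies in the closure
of the graph of $N_0$ exactly when $\ip gf=\ip a{N_0^*f}$ for all $f$ in this
domain. This means that $\overline{N_+}a=g$ in $L^2(\mu_+)$. By
\cite[Theorem~1.2]{MLZ26}, $\overline{N_+}$ is the map $a\mapsto\ds a$ on
$\{a\in\ell^2:\ds a\in L^2(\mu_+)\}$, which proves the description of the graph.

The form $h_+$ is closable and $h_+\le h_0$. Let $q\le h_0$ be any closable
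positive form on $c_{00}$, and let $a\in c_{00}$. Choose $a^j\in c_{00}$ with
$a^j\to a$ and $N_0a^j\to\mathbf1_{(1/2,\infty)}N_0a$. This sequence is Cauchy for
$q$, so $q[a,a]=\lim q[a^j,a^j]\le\lim h_0[a^j,a^j]=h_+[a,a]$.
\end{proof}

For measures of entire type, $\Dom(h)$ need not contain every $a\in\ell^2$ whose
Dirichlet series continues to an entire function in $L^2(\mu)$.

\begin{example}
Let $\mu=\sum_{j\ge0}\delta_{-2j-3}/j!$ and $f(-2j-3)=(-1)^j$. Then
$(N_0^*f)_n=n^3e^{-n^2}$, so $\mu$ is of entire type. For $a_n=(-1)^{n-1}/n$, the
function $(\ds a)(s)=(1-2^{-s})\zeta(s+1)$ is entire and vanishes on $\supp\mu$.
If $a$ belonged to $\Dom(h)$, we would have $\overline{N_0}a=0$, and hence
\[
 0=\ip a{N_0^*f}=\sum_{n\ge1}(-1)^{n-1}n^2e^{-n^2}.
\]
But this sum is positive, since the moduli of its terms decrease strictly.
\end{example}

\section{Growth conditions for closability}\label{sec:growth}

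\subsection{A Phragm\'en--Lindel\"of estimate}
In this section, $\Lambda$ denotes a positive nondecreasing function on
$[0,\infty)$, and
\[
 \Omega_r=\{z=x+iy:x>0,\ y>0,\ |z|<r\}.
\]

\begin{lemma}\label{lem:PL}
Let $u\ge0$ be continuous on $\overline\Omega_b$ and subharmonic in $\Omega_b$.
Suppose that $u$ vanishes on the two bounding radii and that
$u(x+iy)\le\Lambda(x)$. Put $U(r)=\max_{\overline\Omega_r}u$. If $0<a<b$ and
$U(a)>0$, then, with an absolute constant $C$,
\[
 \int_a^b\frac{t\,dt}{\Lambda(t)}\le\frac{Ca^2}{U(a)}.
\]
\end{lemma}
\begin{proof}
Since $\Lambda(t)\ge U(a)$ for $t\ge a$, the interval $[a,2a]$ contributes at most
$2a^2/U(a)$. So assume that $b>2a$. For $r\le b/2$, put
$L(r)=\sup_{\Omega_r}u/(xy)$. This function is nondecreasing, and
$L(r)\ge U(r)/r^2$. The map $z\mapsto z^2$ shows that the harmonic measure of the
arc of $\Omega_{2r}$ is at most $Cxy/r^2$ on $\Omega_r$. Hence, with an absolute
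$c_0>0$,
\begin{equation}\label{eq:Lambda-L}
 \Lambda(t)\ge U(t)\ge c_0t^2L(t/2),\qquad0<t\le b.
\end{equation}
Let $\delta=\min(c_0,1/128)$. For $a\le r\le b/2$, define
\[
 \xi(r)=\sup\{t\in(0,b]:\Lambda(t)\le\delta rL(r)t\},\qquad\sup\emptyset=0.
\]
This function is nondecreasing, and $\xi(r)\le2r$ by \eqref{eq:Lambda-L}. We claim
that, with an absolute $c_1>0$,
\begin{equation}\label{eq:gain}
 L(r/8)\le\bigl(1-c_1\xi(r)/r\bigr)L(r).
\end{equation}

Let $t$ belong to the set defining $\xi(r)$. The function $v=L(r)xy-u$ is
nonnegative and superharmonic in $\Omega_r$. On the left side of the rectangle
$[t/16,r/2]\times[r/4,r/2]$,
\[
 v\ge L(r)tr/64-\Lambda(t)\ge L(r)tr/128.
\]
Since $t/16\le r/8$, the minimum principle in this rectangle gives $v\ge cL(r)tr$
on the closed disc $D$ with centre $r(2+3i)/8$ and radius $r/16$. The shape of
$\Omega_r\setminus D$ does not depend on $r$ or $t$. By the map $z\mapsto z^2$ and
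Hopf's lemma, the harmonic measure of $\partial D$ in this domain is at least
$cxy/r^2$ on $\Omega_{r/8}$. Thus $v\ge c_1L(r)xy\,t/r$ on $\Omega_{r/8}$, which
proves \eqref{eq:gain}.

Put $r_j=8^ja$, $L_j=L(r_j)$ and $\xi_j=\xi(r_j)$ for $0\le j\le J$, where $J$ is
the last index with $r_J\le b/2$. For $\xi_j<t\le b$ we have
$t/\Lambda(t)<1/(\delta r_jL_j)$. So \eqref{eq:gain} gives
\[
 \int_{\xi_{j-1}}^{\xi_j}\frac{t\,dt}{\Lambda(t)}
 \le\frac{8\xi_j}{\delta r_jL_{j-1}}
 \le\frac8{\delta c_1}\left(\frac1{L_{j-1}}-\frac1{L_j}\right).
\]
Since $b<16r_J$, the integral over $[\xi_J,b]$ is at most $16/(\delta L_J)$. Add
these estimates, and use $\xi_0\le2a$ and $L_0\ge U(a)/a^2$.
\end{proof}

In our application the function is known to be bounded only at the points
$\log n$, and an irregular majorant $\Lambda$ may be too large at some scales for
Lemma~\ref{lem:sampling} to be useful. This is why the preceding lemma is stated
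on a finite range of scales.

\begin{proposition}\label{prop:uniqueness}
Let $\nu\in\M$ satisfy $\int e^{tx}\,d|\nu|\le e^{\Lambda(t)}$ for $t\ge0$, where
$\int_1^\infty t\,dt/\Lambda(t)=\infty$. If the sequence $\hat\nu(\log n)$ is
bounded, then $\nu$ has compact support.
\end{proposition}
\begin{proof}
In the closed right half-plane, put
\[
 u(z)=\bigl(\log|\hat\nu(z)|-\re z-\Lambda(0)\bigr)^+,\qquad
 U(r)=\max_{\overline\Omega_r}u.
\]
The function $u$ is continuous, subharmonic and symmetric about the real axis. It
vanishes on the imaginary axis, and $u(z)\le\Lambda(\re z)$. If $u$ is bounded,
then $\hat\nu$ has exponential type and we are done. Suppose that $U(r)\to\infty$.
We shall show that $\int_1^\infty t\,dt/\Lambda(t)<\infty$.

By Lemma~\ref{lem:sampling}, for all sufficiently large $t$,
\begin{equation}\label{eq:good}
 U(t+1)\le e^t/8\quad\Longrightarrow\quad u(t)=0.
\end{equation}
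The harmonic measure of the arc of a half-disc gives
\begin{equation}\label{eq:linear}
 U(r)\le C(r/r')U(r'),\qquad r\le r'.
\end{equation}
Consider the open set $O=\{r>0:U(r)<r^3\}$. If it contains a half-line, then by
\eqref{eq:good} we have $u\le C_1$ on the positive axis. Lemma~\ref{lem:PL},
applied to $(u-C_1)^+$ with $b\to\infty$, gives the required convergence.

So let all components $(a,b)$ of $O$ be bounded. It suffices to consider those
with $a$ large, and for these $U(a)=a^3$. Outside $O$, and on components with
$b\le4a$, we have $\Lambda(t)\ge U(t)\ge t^3/64$. These sets contribute a finite
amount to the integral.

Let $b>4a$. For $4\log a\le t\le b/2$,
\[
 U(t+1)\le\max(a,t+1)^3\le e^t/8.
\]
By \eqref{eq:good} and \eqref{eq:linear}, $u\le U(4\log a)\le a^3/2$ on $[0,b/2]$.
Lemma~\ref{lem:PL}, applied to $(u-a^3/2)^+$ in $\Omega_{b/2}$, gives
$\int_a^{b/2}t\,dt/\Lambda(t)\le C/a$. By monotonicity of $\Lambda$, the integral
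over $[b/2,b]$ is at most four times the integral over $[b/4,b/2]$. Hence the
whole component contributes at most $5C/a$. The left endpoints of these components
grow at least geometrically, so the total contribution is finite.
\end{proof}

Put
\[
 \Lambda_\mu(t)=\log\Bigl(2+\int_\R\max(1,e^{-ts})\,d\mu(s)\Bigr).
\]
This function is nondecreasing, and
$\Lambda_\mu(k\log4)\asymp\log(2+\alpha(4^k))$. Therefore \eqref{eq:sharp} is
equivalent to $\int_1^\infty t\,dt/\Lambda_\mu(t)=\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:growth}\textup{(\ref{i:growth})}]
Let $f\in\Dom(N_0^*)$ be real, with $\norm f_{L^2(\mu)}\le1$. By the
Cauchy--Schwarz inequality and \eqref{eq:nu-f},
Proposition~\ref{prop:uniqueness} applies to $\nu_f$ with
$\Lambda(t)=\Lambda_\mu(2t)$. So $\nu_f$ has compact support, and by
Lemma~\ref{lem:compact}, $f=0$ $\mu$-almost everywhere on $(-\infty,1/2]$. If
$h_0$ is closable, such functions span a dense subspace of $L^2(\mu)$, and
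\eqref{eq:concentration} follows. The converse holds for every $\mu$, as recalled
in the introduction.
\end{proof}

\subsection{The logarithmic integral and optimality}
Write $\Lambda^*(x)=\sup_{t\ge0}(tx-\Lambda(t))$.

\begin{lemma}\label{lem:legendre}
If $\int_1^\infty t\,dt/\Lambda(t)<\infty$, then $\Lambda^*$ is finite and
$\int_1^\infty\Lambda^*(x)x^{-3}\,dx<\infty$.
\end{lemma}
\begin{proof}
Considering $t\le1$ and $2^j\le t\le2^{j+1}$ separately, we get, for $x\ge0$,
\[
 \Lambda^*(x)\le x+\sum_{j\ge0}2^{j+1}x\,\mathbf1_{\{x\ge2^{-j-1}\Lambda(2^j)\}}.
\]
Thus the integral is at most $1+\sum_j4^{j+1}/\Lambda(2^j)<\infty$. Since
$\Lambda^*$ is nondecreasing, it is finite everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:krein}]
We adapt the usual proof of Krein's condition by outer functions; see
\cite[Chapter~II]{G07} for the facts used. Put $w_1(x)=w(-x)$ for $x\ge R$ and
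$w_1(x)=1$ for $-1<x<R$. By \eqref{eq:krein}, there is an outer function $H$ in
the upper half-plane with boundary modulus
\[
 |H(\zeta)|=\frac{w_1(\sqrt\zeta-1)}{2\sqrt\zeta}\quad(\zeta>0),\qquad
 |H(\zeta)|=\frac1{1+\zeta^2}\quad(\zeta<0).
\]
For $t\ge0$, the function $e^{t\sqrt\zeta}$ is outer, because $\re\sqrt\zeta$ is
the Poisson integral of its boundary values. The outer function
$H(\zeta)e^{t(\sqrt\zeta-1)}$ is integrable on $\R$, by \eqref{eq:moments}. It
therefore belongs to the Hardy space $H^1$ and has integral zero. Hence
$g(x)=2(x+1)H((x+1)^2)$ satisfies
\[
 |g|=w_1,\qquad\left|\int_{-1}^\infty e^{tx}g(x)\,dx\right|\le\frac\pi2e^{-t}.
\]
The real or the imaginary part of $g\,dx$ has unbounded support, and
Proposition~\ref{prop:key} applies to it. Writing
$m(r)=\max_{|z+2|\le r}|P_a(z)|$, we obtain
\[
 m(r)\le C_r\bigl(\norm a_h+m(R+2)\bigr).
\]
Now $m(1)\le\sum_n|a_n|/n\le2\norm a$. For $r>R+2$ and $\varepsilon>0$, the three
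circles theorem gives $m(R+2)\le\varepsilon m(r)+C_{r,\varepsilon}\norm a$. Taking
$\varepsilon$ small, we get $m(r)\le C_r'\norm a_h$. Thus $\mu$ is of entire type.

For the second assertion, let $d\mu(s)=e^{-W(-s)}\,ds$ on $(-\infty,-R]$, with $W$
convex, and let $h_0$ be closable. By Theorem~\ref{thm:growth}(\ref{i:growth}),
$\int_1^\infty t\,dt/\Lambda_\mu(t)<\infty$. By \eqref{eq:moments}, the right
derivative $W'$ tends to infinity. For large $y$, put $t=W'(y)-1\ge0$ and
$B=(t+1)y-W(y)$. Convexity gives $tx-W(x)\le B-x$ for $x\ge R$, and in particular
$tR\le B+W(R)$. Therefore
\[
 e^{\Lambda_\mu(t)}\le2+\mu(\R)e^{tR}+e^B\le Ce^B,
\]
and so $\Lambda_\mu^*(y)\ge W(y)-y-\log C$. Lemma~\ref{lem:legendre} now gives
\eqref{eq:krein}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}\textup{(\ref{i:optimal})}]
The function $\Lambda(t)=\log(2+A_{\lfloor e^t\rfloor})$ satisfies the hypothesis
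of Lemma~\ref{lem:legendre}. Let $\mu$ be the measure on $(-\infty,0]$ with
density
\[
 w(-x)=\tfrac13e^{-\Lambda^*(x)-x},\qquad x\ge0.
\]
Since $x\log n-\Lambda^*(x)\le\Lambda(\log n)$, we have
$\alpha(n)\le(2+A_n)/3\le A_n$. By Lemma~\ref{lem:legendre} and
Theorem~\ref{thm:krein}, $h_0$ is closable.
\end{proof}

\appendix
\section{}\label{app:hankel}

We prove the counterpart of Theorem~\ref{thm:main} for Hankel forms. Here division
by $x-z$ is available, and the argument is much shorter.

\begin{theorem}
Let $M$ be a positive measure on $\R$ with finite moments. Its Hankel form is
closable if and only if either $M$ is concentrated on $(-1,1)$, or
$M+\sum_{x\in X}\delta_x$ is indeterminate for some finite set $X\subset(-1,1)$.
\end{theorem}
\begin{proof}
The first condition is sufficient by \cite{Y16}. The second is sufficient by
\cite{BS20}, since indeterminate measures give closable forms and point masses in
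$(-1,1)$ give bounded forms.

Suppose that the form is closable and that $M$ is not concentrated on $(-1,1)$. As
in Section~\ref{sec:criterion}, the adjoint of $a\mapsto\sum a_nx^n\in L^2(M)$ is
densely defined. So there is a real $f\in L^2(M)$, not almost everywhere zero on
$\{|x|\ge1\}$, such that $b_n=\int x^nf\,dM$ is square summable. Let $m$ be
normalized arc length on the unit circle $\T$, and let
$B(\zeta)=\sum_{n\ge0}b_n\zeta^{-n}\in L^2(m)$. The measure
$d\gamma=f\,dM-B\,dm$ annihilates all polynomials. Hence, for every polynomial $p$
and every nonreal $z$ with $|z|>1$,
\[
 p(z)\Phi(z)=\int\frac{p(\zeta)\,d\gamma(\zeta)}{z-\zeta},\qquad
 \Phi(z)=\int\frac{f(x)\,dM(x)}{z-x}-\sum_{n\ge0}\frac{b_n}{z^{n+1}}.
\]
With $\norm p=\norm p_{L^2(M)}+\norm p_{L^2(m)}$, this gives
\begin{equation}\label{eq:hankel}
 |p(z)|\le\frac{C\norm p}{|\im z|\,|\Phi(z)|},\qquad2<|z|<6.
\end{equation}

We have $\Phi(\bar z)=\overline{\Phi(z)}$. If $\Phi$ vanished identically,
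Stieltjes inversion would give $f=0$ on $\{|x|>1\}$, and $b_n\to0$ would exclude
atoms of $f\,dM$ at $\pm1$. So $\Phi\not\equiv0$. The Cauchy transform of a
positive measure maps the upper half-plane into a half-plane. Therefore $\Phi$ is a
quotient of bounded holomorphic functions on the upper half of $\{2<|z|<6\}$, and
consequently $\log|\Phi|$ is area integrable on $\{3<|z|<5\}$. By
\eqref{eq:hankel} and the sub-mean value property of $\log|p|$,
\[
 \max_{|z|=4}|p(z)|\le C\norm p.
\]
Let $X$ consist of $k$ points of $(-1/2,1/2)$. Hermite's formula for the
interpolation error gives
\[
 \max_\T|p|\le\tfrac43\bigl(\tfrac37\bigr)^k\max_{|z|=4}|p(z)|
 +C_X\sum_{x\in X}|p(x)|.
\]
For large $k$, the last two inequalities show that $p\mapsto p(i)$ is bounded in
the norm of $L^2(M+\sum_{x\in X}\delta_x)$. Bounded evaluation at a nonreal point
is the classical criterion for indeterminacy \cite[Chapter~2]{A65}.
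\end{proof}

\begin{thebibliography}{99}

\bibitem{A65}
N.~I. Akhiezer, \emph{The classical moment problem and some related questions in
analysis}, Oliver and Boyd, Edinburgh, 1965.

\bibitem{BS20}
C.~Berg and R.~Szwarc, \emph{Closable Hankel operators and moment problems},
Integral Equations Operator Theory \textbf{92} (2020), Paper No.~5.

\bibitem{BE95}
P.~Borwein and T.~Erd\'elyi, \emph{Polynomials and polynomial inequalities},
Springer, New York, 1995.

\bibitem{BE97}
P.~Borwein and T.~Erd\'elyi, \emph{Generalizations of M\"untz's theorem via a
Remez-type inequality for M\"untz spaces}, J. Amer. Math. Soc. \textbf{10} (1997),
327--349.

\bibitem{F97}
M.~Fradelizi, \emph{Sections of convex bodies through their centroid}, Arch. Math.
\textbf{69} (1997), 515--522.

\bibitem{G07}
J.~B. Garnett, \emph{Bounded analytic functions}, revised first ed., Springer,
New York, 2007.

\bibitem{MLZ26}
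T.~Ma, Y.~Lu and C.~Zu, \emph{Unbounded Helson forms with a moment
representation}, arXiv:2610.12252, 2026.

\bibitem{PP18}
K.-M. Perfekt and A.~Pushnitski, \emph{On Helson matrices: moment problems,
non-negativity, boundedness, and finite rank}, Proc. Lond. Math. Soc. \textbf{116}
(2018), 101--134.

\bibitem{R12}
C.~Riener, \emph{On the degree and half-degree principle for symmetric
polynomials}, J. Pure Appl. Algebra \textbf{216} (2012), 850--856.

\bibitem{R69}
R.~T. Rockafellar, \emph{The elementary vectors of a subspace of $R^N$},
Combinatorial Mathematics and its Applications, Univ. of North Carolina Press,
Chapel Hill, 1969, pp.~104--127.

\bibitem{SS07}
G.~Schmeisser and F.~Stenger, \emph{Sinc approximation with a Gaussian
multiplier}, Sampl. Theory Signal Image Process. \textbf{6} (2007), 199--221.

\bibitem{S17}
K.~Schm\"udgen, \emph{The moment problem}, Springer, Cham, 2017.

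\bibitem{S78}
B.~Simon, \emph{A canonical decomposition for quadratic forms with applications to
monotone convergence theorems}, J. Funct. Anal. \textbf{28} (1978), 377--385.

\bibitem{Y16}
D.~R. Yafaev, \emph{Unbounded Hankel operators and moment problems}, Integral
Equations Operator Theory \textbf{85} (2016), 289--300.

\bibitem{Y19}
D.~R. Yafaev, \emph{Correction to: Unbounded Hankel operators and moment
problems}, Integral Equations Operator Theory \textbf{91} (2019).

\end{thebibliography}
\end{document}
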